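\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{setspace}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\Ba}{\mathrm{Ba}}
\newcommand{\eps}{\varepsilon}

\title{The Banks set in the plane: five voters separate it from the uncovered set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
We settle a question from the spatial theory of voting: with Euclidean preferences over a two-dimensional policy space, does the Banks set always fill the uncovered set?

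For an odd number of voters, we show that:
\begin{itemize}
\item the two sets coincide when there are at most three voters, and
\item for five voters, and for every larger odd number, there is an open set of electorates in which a whole disc of uncovered points lies outside the Banks set, whichever way majority ties are treated.
\end{itemize}
\end{abstract}

\section{Introduction}\label{intro}

When policies differ along two dimensions, majority rule rarely produces an unbeaten alternative, and one looks instead for a region in which collective decisions should fall. Two such regions are standard. The \textit{uncovered set} consists of the points that beat every other point in at most two steps. The \textit{Banks set} consists of the outcomes of sophisticated voting on amendment agendas that no further amendment can overturn. The second set is contained in the first.

In abstract tournaments the inclusion can be strict. In the most commonly used spatial model, in which the alternatives are the points of the plane and each voter prefers those closer to her ideal point, it has been unclear whether there is any difference. \citet{FGG} showed that several central regions belong to the Banks set, but left its full extent undetermined. To our knowledge, no planar Euclidean electorate was known to have an open region of uncovered points outside its Banks set. The question matters because the uncovered set is the one that is computed in applications, and it is often read as the range of outcomes that agenda control can secure.

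This paper shows that the two sets can differ, and finds the least odd number of voters for which they do. Here is the electorate on which the argument rests.

\begin{example}\label{first}
Five voters have the following ideal points:
\begin{equation*}
\begin{matrix}
 & \text{centre} & \text{pair }1 & \text{pair }1 & \text{pair }2 & \text{pair }2\\
\text{first issue} & 0 & 16 & 16 & 7.5+L & 7.5-L\\
\text{second issue} & 0 & L & -L & 7.5-L & 7.5+L
\end{matrix}.
\end{equation*}
When $L$ is large, all the points of a disc around $(15,20)$ are uncovered, and none of them is in the Banks set.
\end{example}

Our analysis has two parts.

\textbf{(1)} \textit{Three voters.} The two sets are equal (Theorem \ref{three}). An uncovered point can be defended against all its challengers by the boundary of a single region, made of the points that two well-chosen voters both find at least as good.

\textbf{(2)} \textit{Five voters or more.} The two sets can differ (Theorem \ref{five}). In Example \ref{first}, the members of a pair almost always vote against each other, so the central voter decides. A pair overrules her only when the two alternatives lie on a line almost perpendicular to the segment joining its members. Some challengers of $(15,20)$ can then be met only by points close to the centre, and others only by distant points. Every challenger can be met, but a set that meets all of them necessarily contains a majority cycle.

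Section \ref{lit} reviews earlier work and Section \ref{model} sets out the definitions. Part \textbf{(1)} is the subject of Section \ref{secthree}, and part \textbf{(2)} of Section \ref{secfive}. Section \ref{discuss} examines how far the separation depends on our modelling choices. All proofs are in the appendix, and none relies on an outside result.

\section{Related Literature}\label{lit}

The uncovered set is due to \citet{Fishburn} and \citet{Miller80}. \citet{SW} connected it with sophisticated voting in the spatial model, and \citet{McKelvey} bounded it in terms of the \textit{yolk}, the smallest ball meeting all median hyperplanes. Its planar geometry was studied by \citet{Feld87}, by \citet{HK} for three voters, and by \citet{Miller07}, following the numerical work of \citet{BJS}. Reflecting an alternative in a median line, as we do repeatedly, is a standard tool of this literature.

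\citet{Banks} characterised the outcomes of amendment agendas over a finite set as the tops of maximal chains. We use the formulation by external stability of \citet{MGF}. With infinitely many alternatives ties are unavoidable, and both solution concepts come in several versions; \citet{Duggan} compares them and introduces an acyclic Banks set. \citet{DJL} study the two sets in budget allocation problems.

Closest to this paper are \citet{Penn} and \citet{FGG}. The former considers the Banks set on infinite spaces and finds that it agrees with the uncovered set in three-voter games. We therefore claim no priority for the phenomenon described in Theorem \ref{three}. We prove it in order to locate the threshold under one set of definitions. The latter work in our model and exhibit nested subsets of the Banks set: the Schattschneider set, the tri-median set and the Banks line set. These are bounds from the inside, whereas Theorem \ref{five} excludes points.

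Our electorates are built from pairs of voters who cancel each other out, an idea that goes back to \citet{McGarvey} and, in the spatial model, to \citet{Plott}. \citet{EST} show that every finite tournament is induced by planar Euclidean preferences on \textit{some finite set} of points. This does not answer our question, because in the spatial model every point of the plane is available, both as a challenger and as a member of a chain.

\section{Majority rule in the plane}\label{model}

\subsection{Electorates}

An \textbf{electorate} is a list $P$ of $n$ points of $\R^2$, where $n$ is odd. We identify a voter with her ideal point $p$. She strictly prefers $a$ to $b$ if $|a-p|<|b-p|$, where $|\cdot|$ is the Euclidean norm.

We write $a\succ b$ if more than half of the voters strictly prefer $a$ to $b$, and $a\succeq b$ if $b\succ a$ does not hold. Equivalently, $a\succeq b$ if more than half of the voters weakly prefer $a$ to $b$. The relation $\succ$ is asymmetric, and it is preserved by small changes in $a$ and $b$.

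\subsection{Uncovered points and Banks points}

Fix a point $x$, and think of another point $y$ as challenging it. An \textbf{answer} to $y$ is a point $z$ such that
$$x\succeq z\succeq y.$$
The answer is \textbf{strict} if $x\succ z\succ y$.

The point $x$ is \textbf{uncovered} if every $y$ has an answer. It is \textbf{strictly uncovered} if every $y\neq x$ with $y\succeq x$ has a strict answer. A strictly uncovered point is uncovered. The set of uncovered points is denoted by $\UC(P)$.

The point $x$ is a \textbf{Banks point} if it belongs to a set $H\subseteq\R^2$, finite or infinite, with the following properties:
\begin{itemize}
\item[(B1)] $x\succeq z$ for all $z\in H$;
\item[(B2)] $H$ contains no cycle of $\succ$;
\item[(B3)] for every $y\in\R^2$, there is $z\in H$ such that $z\succeq y$.
\end{itemize}
The set of Banks points is denoted by $\Ba(P)$.

By (B1) and (B3), the set $H$ contains an answer to every challenger, so $\Ba(P)\subseteq\UC(P)$. What the Banks set adds is (B2): the answers must be compatible with one another.\medskip

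\textbf{Remark:} This definition of a Banks point is deliberately permissive. If $x$ is the top of a maximal chain, weak or strict, or is unbeaten in a maximal acyclic set, then that set satisfies (B1)--(B3), since a point beating all its members could be added to it. A point that is strictly uncovered and lies outside $\Ba(P)$ thus separates the two concepts in all these versions.

\section{What happens with three voters?}\label{secthree}

Each coalition of two voters $i,j$ determines a lens-shaped region, made of the points that both find at least as good as $x$. Call
$$|x-p_i|+|x-p_j|-|p_i-p_j|$$
the \textbf{depth} of this lens. On the boundary of the lens, the two voters never agree on a strict preference. Any strict majority there must therefore include the third voter, which rules out cycles. When $x$ is uncovered, the boundary of a deepest lens also answers every challenger.

\begin{theorem}\label{three}
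If $P$ has one voter or three voters, then $\Ba(P)=\UC(P)$.
\end{theorem}

\section{Why are five voters enough?}\label{secfive}

\subsection{A family of electorates}

Let $k\geq2$ and $\eps>0$. We consider electorates of $2k+1$ voters, made of a \textbf{central voter} $c$ and of $k$ \textbf{pairs}
$$m_j+L_jv_j,\qquad m_j-L_jv_j\qquad(j=1,\dots,k),$$
where $v_j$ is a unit vector. Such an electorate belongs to $\E_k(\eps)$ if $|c|<\eps$ and, for all $j$,
$$|m_j-\bar m_j|<\eps,\qquad|v_j-\bar v_j|<\eps,\qquad L_j>1/\eps,$$
with the reference values
\begin{equation*}
\begin{matrix}
 & j=1 & j=2 & j\geq3\\[2pt]
\bar m_j & (16,0) & (7.5,\,7.5) & (0,0)\\[2pt]
\bar v_j & (0,1) & (1,-1)/\sqrt2 & (1,0)
\end{matrix}.
\end{equation*}
The set $\E_k(\eps)$ is non-empty and open in $(\R^2)^{2k+1}$. The electorate of Example \ref{first} is in $\E_2(\eps)$ when $L>1/\eps$.

Pairs $1$ and $2$ are the \textbf{main pairs}; the others only serve to increase the number of voters. We put $\bar x=(15,20)$, so that $|\bar x|=25$, and we let $K$ be the closed disc of radius $100$ around the origin.

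\subsection{Reading the majority relation}

A pair \textbf{backs} $a$ against $b$ if both of its members weakly prefer $a$ to $b$. It \textbf{strictly backs} $a$ if both preferences are strict. A pair that backs neither point is \textbf{split}: one member strictly prefers $a$, and the other strictly prefers $b$.

\begin{lemma}\label{majority}
Let $\eps<1/400$, $P\in\E_k(\eps)$ and $a\neq b$.
\begin{itemize}
\item[(i)] If $|a|+2\eps<|b|$ and neither main pair backs $b$ against $a$, then $a\succ b$.
\item[(ii)] If $a,b\in K$, then every pair $j$ with $|\langle\bar v_j,b-a\rangle|>121\eps\,|b-a|$ is split. In particular, if a main pair is not split, then all the other pairs are.
\item[(iii)] If $a,b\in K$ and a main pair strictly backs $a$ against $b$, then $a\succ b$.
\end{itemize}
\end{lemma}

For $j=1,2$, let $\ell_j$ be the line through the members of pair $j$, and let $\sigma_j$ be the reflection in $\ell_j$. Both members are indifferent between $b$ and $\sigma_j(b)$. Along a line perpendicular to $\ell_j$, both strictly prefer whichever of two points is closer to $\ell_j$. As $\eps\to0$, the reflections converge to
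$$\bar\sigma_1(X,Y)=(32-X,\,Y),\qquad\bar\sigma_2(X,Y)=(15-Y,\,15-X).$$
Let $S_j(b)$ be the closed segment from $b$ to $\bar\sigma_j(b)$. It is horizontal for $j=1$ and has slope one for $j=2$. For instance,
$$S_1(\bar x)=[(15,20),(17,20)],\qquad S_2(\bar x)=[(15,20),(-5,0)].$$

A \textbf{vanishing sequence} is a sequence of electorates in $\E_k(\eps)$ along which $\eps\to0$.\footnote{The number $k$ may vary along the sequence. We omit the index of the sequence from the notation.}

\begin{lemma}\label{limit}
Consider a vanishing sequence, and points $a,b$ varying along it, with $b\to b^*$.
\begin{itemize}
\item[(i)] If the main pair $j$ always backs $a$ against $b$, then $a$ is bounded and its limit points lie in $S_j(b^*)$.
\item[(ii)] If $a\succeq b$ always holds, then $a$ is bounded, and each of its limit points $a^*$ satisfies $|a^*|\leq|b^*|$ or $a^*\in S_1(b^*)\cup S_2(b^*)$.
\end{itemize}
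\end{lemma}

In the limit, then, a challenger can be beaten only by moving closer to the origin, or by moving along one of two segments.

\subsection{The separation}

We first check that the points near $\bar x$ can answer each challenger separately.

\begin{proposition}\label{uncovered}
For all sufficiently small $\eps$, if $P\in\E_k(\eps)$ and $|x-\bar x|<\eps$, then $x$ is strictly uncovered.
\end{proposition}

We then single out two families of challengers, $(0,t)$ and $(8,t)$, whose answers are confined to two small regions.

\begin{lemma}\label{tests}
For all sufficiently small $\eps$, the following holds whenever $P\in\E_k(\eps)$, $|x-\bar x|<\eps$ and $t\in[-4,1]$.
\begin{itemize}
\item[(a)] If $z=(X,Y)$ is an answer to $(0,t)$, then pair $1$ backs $z$ against $(0,t)$, and
$$24.5<X<33,\qquad|Y-t|<0.1.$$
\item[(b)] If $w=(X,Y)$ is an answer to $(8,t)$, then
$$-9<X<-4,\qquad-3.5<Y<0.1.$$
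\end{itemize}
\end{lemma}

Call the answers in (a) \textit{outer} and those in (b) \textit{inner}. The central voter prefers inner answers to outer ones, but pair $1$ overrules her when the two lie at the same height. The next example shows how this creates a cycle.

\begin{example}\label{cycle}
Take the electorate of Example \ref{first}, with $L$ large, and $x=\bar x$. The inner point $w=(-6,-1)$ answers $(8,-2)$, but it does not answer $(8,-1)$, which pair $1$ strictly backs against it. A second inner point is needed, say $w'=(-7,-2)$. The challengers $(0,-1)$ and $(0,-2)$ now call for outer points at these same heights:
\begin{equation*}
\begin{matrix}
z & w & z' & w'\\
(26,-1) & (-6,-1) & (26,-2) & (-7,-2)
\end{matrix}.
\end{equation*}
One has $z\succ w\succ z'\succ w'\succ z$. The first and third comparisons are decided by pair $1$, and the other two by the central voter.
\end{example}

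No choice of answers avoids this difficulty, even if infinitely many are used.

\begin{proposition}\label{notbanks}
For all sufficiently small $\eps$, if $P\in\E_k(\eps)$ and $|x-\bar x|<\eps$, then $x$ is not a Banks point.
\end{proposition}

Putting the two propositions together, and recalling Theorem \ref{three}, we obtain our main result.

\begin{theorem}\label{five}
There is $\eps>0$ such that, for every $k\geq2$ and every $P\in\E_k(\eps)$, all the points within distance $\eps$ of $(15,20)$ are strictly uncovered and none of them is a Banks point.

Consequently, for odd $n$, the equality $\Ba(P)=\UC(P)$ holds for all planar electorates of $n$ voters if and only if $n\leq3$.
\end{theorem}

\section{Discussion: robustness of the separation}\label{discuss}

Differences between solution concepts in the spatial model are sometimes confined to boundary points or to exceptional configurations of voters. This is not the case here.\medskip

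\textbf{Ties.} Replace $\succ$ by any relation lying between $\succ$ and $\succeq$, for example the one obtained when indifferent voters abstain. Strict answers remain strict, and a set satisfying (B1)--(B3) for the new relation satisfies them for $\succ$. The separation therefore persists. Theorem \ref{three}, by contrast, is stated only for the definitions of Section \ref{model}.\medskip

\textbf{The policy space.} The answers constructed for Proposition \ref{uncovered}, and the challengers used for Proposition \ref{notbanks}, all lie in $K$. The separation thus holds on any policy space containing $K$. For small $\eps$, this includes the Pareto set, which is the convex hull of the ideal points.\medskip

\textbf{The electorate.} The set $\E_k(\eps)$ is open, and both solution concepts commute with translations and dilations. Suppose that an odd number $n\geq5$ of ideal points are drawn independently from a density that is positive on some disc. Then, with positive probability, $\UC(P)\setminus\Ba(P)$ contains a disc.\medskip

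\textbf{The size of the gap.} In any direction, the median projection of the voters lies between the smallest and the largest projection of $c,m_1,\dots,m_k$. So every median line passes within distance $17$ of the origin. Since $\eps$ in Theorem \ref{five} is an absolute constant, the radius of the excluded disc is at least a fixed fraction of the radius of the yolk, however large $k$ and the $L_j$ are.

\section{Conclusion}

We showed that, in the plane with Euclidean preferences, the Banks set (1) equals the uncovered set for three voters, and (2) can miss an open part of it for every odd number of voters from five on. A map of the uncovered set may therefore overstate what an agenda setter can secure against further amendments, even in a small committee deciding on two issues.

We have not treated even numbers of voters. Nor do we know how small a share of the area of the uncovered set the Banks set can occupy in the plane, or how hard it is to decide whether a given point is a Banks point.

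\section{Appendix}

\subsection{Proof of Theorem \ref{three}}

With one voter $p$, both sets equal $\{p\}$. Suppose that there are three voters $p_1,p_2,p_3$, and let $x$ be uncovered. We must find a set $H$ containing $x$ and satisfying (B1)--(B3).

First observe that
\begin{equation}\label{pareto}
\text{for every } y\neq x,\text{ some voter strictly prefers } x \text{ to } y.
\end{equation}
Otherwise, all three voters would strictly prefer the midpoint $y'$ of $x$ and $y$ to $x$. Then $z\succeq y'$ would imply $z\succ x$, and $y'$ would have no answer.

Put $r_i=|x-p_i|$ and $d_{ij}=|p_i-p_j|$. Let $B_i$ be the closed disc with centre $p_i$ and radius $r_i$, and let $C_i$ be its boundary. Number the voters so that the depth $r_i+r_j-d_{ij}$ is largest for $\{i,j\}=\{2,3\}$. This gives
\begin{equation}\label{depth}
d_{12}-r_1\geq d_{23}-r_3,\qquad d_{13}-r_1\geq d_{23}-r_2.
\end{equation}
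Define
$$H=(B_2\cap C_3)\cup(C_2\cap B_3).$$
This set contains $x$.

Let $z,z'\in H$ with $z\succ z'$. Since $z\in C_i$ and $z'\in B_i$ for some $i\in\{2,3\}$, that voter does not strictly prefer $z$. Hence voter $1$ strictly prefers $z$ to $z'$. This proves (B2). It also proves (B1): if $z\in H$ and $z\succ x$, then all three voters weakly prefer $z$ to $x$, contrary to \eqref{pareto}.

To prove (B3), take any $y$. If $x\succeq y$ there is nothing to show, so assume $y\succ x$.\medskip

\textbf{Case 1:} voters $2$ and $3$ strictly prefer $y$ to $x$. Let $z$ be an answer to $y$. Two voters weakly prefer $z$ to $y$. They cannot be $2$ and $3$, because we would then have $z\succ x$. By symmetry, suppose that they are $1$ and $2$.

Voter $2$ then strictly prefers $z$ to $x$. Since $x\succeq z$, voter $3$ weakly prefers $x$ to $z$. So $z$ is not in the interior of $B_3$, while $y$ is, and the segment $[y,z]$ meets $C_3$ at some point $z'$. By convexity, voters $1$ and $2$ weakly prefer $z'$ to $y$. Thus $z'\in B_2\cap C_3\subseteq H$ and $z'\succeq y$.\medskip

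\textbf{Case 2:} voter $1$ and another voter strictly prefer $y$ to $x$. By symmetry, suppose that the other voter is $2$. By \eqref{pareto}, $y\notin B_3$.

Let $z$ be a point of $C_3$ closest to $p_2$, so that $|z-p_2|=|d_{23}-r_3|$. As $x\in C_3$, we have $|z-p_2|\leq r_2$, and hence $z\in H$. Voter $3$ strictly prefers $z$ to $y$. So does voter $2$. Indeed, if $d_{23}\leq r_3$, then
$$|y-p_2|\geq|y-p_3|-d_{23}>r_3-d_{23},$$
and if $d_{23}>r_3$, then \eqref{depth} gives
$$|y-p_2|\geq d_{12}-|y-p_1|>d_{12}-r_1\geq d_{23}-r_3.$$
Therefore $z\succ y$.\qed

\subsection{Proofs of Lemmas \ref{majority} and \ref{limit}}

For a point $p$, let
$$D_p(a,b)=|b-p|^2-|a-p|^2=\langle b-a,\,a+b-2p\rangle.$$
This number is positive exactly when a voter at $p$ strictly prefers $a$ to $b$. For the two members of pair $j$, it takes the values $D_{m_j}(a,b)\pm2L_j\langle v_j,b-a\rangle$. Hence
\begin{equation}\label{back}
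\text{pair } j \text{ backs } a \text{ against } b\iff D_{m_j}(a,b)\geq2L_j\,|\langle v_j,b-a\rangle|.
\end{equation}

\subsubsection*{Proof of Lemma \ref{majority}}

(i) Every point within distance $\eps$ of the origin is strictly closer to $a$ than to $b$. This applies to $c$, and to $m_j$ for $j\geq3$. By \eqref{back}, no pair $j\geq3$ backs $b$, and by assumption no main pair does. So each pair has a member who strictly prefers $a$. With the central voter, this makes $k+1$ votes.

(ii) Since $a,b\in K$ and $|m_j|<17$, we have $|D_{m_j}(a,b)|\leq240\,|b-a|$. If pair $j$ is not split, \eqref{back} yields $|\langle v_j,b-a\rangle|\leq120\eps\,|b-a|$, and so $|\langle\bar v_j,b-a\rangle|\leq121\eps\,|b-a|$.

Now let $i$ be a main pair and let $j\neq i$. The lines spanned by $\bar v_i$ and $\bar v_j$ make an angle of at least $\pi/4$. Hence one of $|\langle\bar v_i,b-a\rangle|$ and $|\langle\bar v_j,b-a\rangle|$ is at least $\sin(\pi/8)\,|b-a|$. As $\sin(\pi/8)>121\eps$, one of the two pairs is split.

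(iii) The main pair gives $a$ two votes. By (ii), each of the other $k-1$ pairs gives it one.\qed

\subsubsection*{Proof of Lemma \ref{limit}}

(i) By \eqref{back}, $|a-m_j|\leq|b-m_j|$, so $a$ is bounded. Let $a^*$ be a limit point. Since $D_{m_j}(a,b)$ is bounded and $L_j\to\infty$, \eqref{back} also gives $\langle\bar v_j,b^*-a^*\rangle=0$.

Thus $a^*$ and $b^*$ lie on a common perpendicular to the limit of $\ell_j$, and $|a^*-\bar m_j|\leq|b^*-\bar m_j|$. By Pythagoras' theorem, $a^*$ is at least as close to that line as $b^*$ is. This means that $a^*\in S_j(b^*)$.

(ii) By Lemma \ref{majority}(i), whenever $\eps<1/400$,
\begin{equation}\label{weak}
a\succeq b\implies|a|\leq|b|+2\eps,\text{ or a main pair backs } a \text{ against } b.
\end{equation}
Apply (i) along subsequences.\qed

\subsection{Proof of Proposition \ref{uncovered}}

Suppose that the proposition fails. Then there is a vanishing sequence with points $x\to\bar x$ and $y\neq x$ such that $y\succeq x$ and $y$ has no strict answer. By Lemma \ref{limit}(ii), we may assume that $y\to y^*$, with $|y^*|<27$. We may also assume that pair $2$ backs $y$ against $x$ either always or never.

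In each of the two cases below, we construct a strict answer to $y$ for all terms far enough along the sequence, which is a contradiction.\medskip

\textbf{Case 1:} pair $2$ always backs $y$ against $x$, or $|y^*|\leq5$.

We claim that pair $1$ does not back $y$ against $x$, that the first coordinate of $y^*$ is at most $15$, and that $|\bar\sigma_1(y^*)|>26$. Note that $|\bar\sigma_1(y^*)|=|y^*-(32,0)|$.

If pair $2$ backs $y$ against $x$, then pair $1$ is split, by Lemma \ref{majority}(ii). Moreover, $y^*\in S_2(\bar x)$, so $y^*=(s-5,s)$ for some $s\in[0,20]$, and
$$|y^*-(32,0)|^2=(37-s)^2+s^2\geq684.5>26^2.$$
If $|y^*|\leq5$, then $y^*\notin S_1(\bar x)$, so by Lemma \ref{limit}(i) pair $1$ eventually does not back $y$ against $x$. Moreover, $|y^*-(32,0)|\geq27$. This proves the claim.

Let $z_0=\sigma_1(y)$. Eventually $z_0\neq y$ and $|x|+2\eps<|z_0|$. Pair $1$ does not back $z_0$ against $x$, since its members are indifferent between $z_0$ and $y$. Eventually pair $2$ does not either, by Lemma \ref{limit}(i), because $S_2(\bar x)$ lies in the closed disc of radius $25$ around the origin. Lemma \ref{majority}(i) gives $x\succ z_0$.

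Choose $z$ strictly between $y$ and $z_0$, close enough to $z_0$ that $x\succ z$. Pair $1$ strictly backs $z$ against $y$, and both points are in $K$. By Lemma \ref{majority}(iii), $z\succ y$.\medskip

\textbf{Case 2:} pair $2$ never backs $y$ against $x$, and $|y^*|>5$.

Let $w=\sigma_2(x)$, which tends to $(-5,0)$. For $0<s\leq1$, put $z_s=w+s(w-x)$. This point lies on the perpendicular to $\ell_2$ through $x$, and is farther from $\ell_2$ than $x$ is. By Lemma \ref{majority}(iii), $x\succ z_s$. It remains to choose $s$ so that $z_s\succ y$.

Suppose first that $y^*$ is not on the horizontal axis. Then $y^*\notin S_1((-5,0))$, so eventually pair $1$ does not back $y$ against $w$. Pair $2$ does not either, since its members are indifferent between $w$ and $x$. Eventually $|w|+2\eps<|y|$. Hence $w\succ y$ by Lemma \ref{majority}(i), and $z_s\succ y$ for $s$ small enough.

Suppose next that $y^*$ is on the horizontal axis. For fixed $s$, the point $z_s$ tends to $\bar z_s=(-5-20s,\,-20s)$. Fix $s>0$ so small that $|\bar z_s|<|y^*|$. The horizontal line through $\bar z_s$ misses $y^*$. So does the line of slope one through $\bar z_s$, which meets the horizontal axis only at $(-5,0)$. By Lemma \ref{limit}(ii), $y\succeq z_s$ cannot hold along a subsequence. So eventually $z_s\succ y$.\qed

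\subsection{Proof of Lemma \ref{tests}}

Let $X_0\in\{0,8\}$. Consider a vanishing sequence with $x\to\bar x$, challengers $y=(X_0,t)$ with $t\in[-4,1]$, and answers $z$ to these challengers. It suffices to show that the stated conclusions hold along a subsequence. By Lemma \ref{limit}(ii), we may assume that $y\to y^*=(X_0,t^*)$ and $z\to z^*$.

Apply Lemma \ref{limit}(ii) to $x\succeq z$. There are three possibilities. The first is $|z^*|\geq25$. The second is $\bar x\in S_1(z^*)$, in which case $z^*$ has second coordinate $20$. The third is $\bar x\in S_2(z^*)$, in which case $z^*=(15+s,20+s)$ or $z^*=(-5-s,-s)$ for some $s\geq0$. In all cases, $z^*$ belongs to
$$F=\{z:|z|\geq25\}\ \cup\ \{(X,20):X\in\R\}\ \cup\ \{(-5-s,-s):s\geq0\}.$$

Now apply \eqref{weak} to $z\succeq y$. Along a subsequence, one of the following three alternatives always holds.\medskip

\textbf{Pair 2 backs $z$ against $y$.} Then $z^*\in S_2(y^*)$. The endpoints of this segment are $(X_0,t^*)$ and $(15-t^*,\,15-X_0)$. Both have a non-negative first coordinate, a second coordinate at most $15$, and a squared norm at most $19^2+15^2=586<625$. So the segment misses $F$, and this alternative is impossible.\medskip

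\textbf{Pair 1 backs $z$ against $y$.} Then $z^*=(X,t^*)$ with $X_0\leq X\leq32-X_0$. Such a point belongs to $F$ only if its norm is at least $25$, which requires $X\geq\sqrt{625-16}>24.6$. This is impossible if $X_0=8$. If $X_0=0$, it gives the conclusions of (a).\medskip

\textbf{The inequality $|z|\leq|y|+2\eps$ holds.} Then $|z^*|\leq|y^*|$. If $X_0=0$, we get $|z^*|\leq4$, which is impossible because all the points of $F$ have norm at least $5$. If $X_0=8$, we get $|z^*|^2\leq80$. Hence $z^*=(-5-s,-s)$ with $s\geq0$ and $(5+s)^2+s^2\leq80$. This forces $s<3.4$, which gives the conclusions of (b).\qed

\subsection{Proof of Proposition \ref{notbanks}}

Take $\eps<1/400$ small enough for Lemma \ref{tests} to apply, and also for the following two properties to hold at all points $(X,Y)$ of $K$:
\begin{itemize}
\item the distance from $(X,Y)$ to $\ell_1$ differs from $|X-16|$ by less than $0.1$;
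\item two points of $K$ on a common perpendicular to $\ell_1$ have second coordinates differing by less than $0.1$.
\end{itemize}
Fix $P$ and $x$, and let $H$ satisfy (B1) and (B3). Then $H$ contains an answer to every challenger. We show that $H$ violates (B2).\medskip

\textbf{Step 1. An alternating sequence.} Let $w_0\in H$ be an answer to $(8,0)$. Suppose that $w_m\in H$ is an answer to a point $(8,t)$ with $t\in[-4,1]$, so that it satisfies the bounds of Lemma \ref{tests}(b). We define in turn:
\begin{itemize}
\item $b_m$, the point with first coordinate $0$ on the perpendicular to $\ell_1$ through $w_m$;
\item $z_m\in H$, an answer to $b_m$;
\item $y_m$, the point with first coordinate $8$ on the perpendicular to $\ell_1$ through $z_m$;
\item $w_{m+1}\in H$, an answer to $y_m$.
\end{itemize}
The second coordinate of $b_m$ is in $(-3.6,\,0.2)$, so Lemma \ref{tests}(a) applies to $z_m$. The second coordinate of $z_m$ is therefore in $(-3.7,\,0.3)$, and that of $y_m$ is in $(-3.8,\,0.4)\subset[-4,1]$. The construction can thus be continued indefinitely. All the points involved are in $K$.\medskip

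\textbf{Step 2. Each $z_m$ beats $w_m$, with a uniform margin.} The points $b_m$ and $w_m$ lie on a common perpendicular to $\ell_1$. Their distances to $\ell_1$ are less than $16.1$ and more than $19.9$, respectively. So, for each member $p$ of pair $1$,
$$D_p(b_m,w_m)>19.9^2-16.1^2>100.$$
By Lemma \ref{tests}(a), $D_p(z_m,b_m)\geq0$. Adding the two inequalities gives $D_p(z_m,w_m)>100$.

The function $w\mapsto|w-p|^2$ is uniformly continuous on $K$. Hence there is $\eta>0$, independent of $m$, such that pair $1$ strictly backs $z_m$ against every $w\in K$ with $|w-w_m|<\eta$. By Lemma \ref{majority}(iii),
\begin{equation}\label{margin}
z_m\succ w\quad\text{for all } w\in K \text{ with } |w-w_m|<\eta.
\end{equation}

\textbf{Step 3. Each $w_{m+1}$ beats $z_m$.} We check the hypotheses of Lemma \ref{majority}(i).

First, $|w_{m+1}|<10$ and $|z_m|>24$.

Second, the first coordinate of $z_m-w_{m+1}$ exceeds $28$, and its second coordinate is less than $4$ in absolute value. Hence $|\langle\bar v_2,z_m-w_{m+1}\rangle|>\frac12|z_m-w_{m+1}|$, and pair $2$ is split, by Lemma \ref{majority}(ii).

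Third, $y_m$ and $z_m$ lie on a common perpendicular to $\ell_1$, at distances less than $8.1$ and more than $8.4$ from it. So pair $1$ strictly backs $y_m$ against $z_m$. If it also backed $z_m$ against $w_{m+1}$, it would strictly back $y_m$ against $w_{m+1}$. Lemma \ref{majority}(iii) would then give $y_m\succ w_{m+1}$, whereas $w_{m+1}$ is an answer to $y_m$.

Therefore $w_{m+1}\succ z_m$.\medskip

\textbf{Step 4. The cycle.} The sequence $(w_m)$ is bounded, so there are indices $l<m$ such that $|w_m-w_l|<\eta$. By \eqref{margin} and Step 3,
$$z_l\succ w_m\succ z_{m-1}\succ w_{m-1}\succ\dots\succ w_{l+1}\succ z_l.$$
All these points belong to $H$, so (B2) fails.\qed

\subsection{Proof of Theorem \ref{five}}

The thresholds on $\eps$ in Propositions \ref{uncovered} and \ref{notbanks} do not depend on $k$, because $k$ was allowed to vary along vanishing sequences. Any $\eps$ below both thresholds gives the first assertion. Since $\E_k(\eps)$ is non-empty, the equality $\Ba(P)=\UC(P)$ fails for some electorate of $2k+1$ voters, for every $k\geq2$. By Theorem \ref{three}, it holds for all electorates of one or three voters.\qed

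\singlespacing
\end{document}
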